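\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\title{Paths of measurable pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two isotopic pseudo-Anosov maps of a closed oriented surface, each defined relative to its own finite invariant set, are joined by a path of measurable pseudo-Anosov maps along which the dilatation varies continuously. This answers a question of Boyland, de Carvalho and Hall, who constructed one such path on the sphere from the tent family. We also show that the closure of the set of measurable pseudo-Anosov maps is the set of all chain recurrent homeomorphisms.

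The paths are built from area-preserving piecewise linear homeomorphisms. We prove that a homeomorphism of this kind with invariant expanding cones is measurable pseudo-Anosov, and that such cones can be maintained throughout a deformation by inserting and removing strong shears.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's classification~\cite{Th} singles out pseudo-Anosov maps as the canonical models of chaotic surface homeomorphisms. Once finite invariant sets may be marked, one isotopy class on a closed surface contains a great many of these models: on the sphere, for instance, every pseudo-Anosov braid provides one. Up to conjugacy there are nevertheless only countably many, so their dilatations cannot vary continuously. They are too rigid to model the members of a parametrized family.

Boyland, de Carvalho and Hall~\cite{BCH} introduced \emph{measurable pseudo-Anosov maps} to fill the gaps. The invariant foliations are replaced by \emph{turbulations}, which are families of dense measured lines covering almost all of the surface. The measures are still scaled by a constant dilatation, but the lines may fold at every scale. Starting from inverse limits of tent maps, these authors built an arc of such maps on the sphere which passes through countably many pseudo-Anosov maps. They asked whether this is a general phenomenon: can any two isotopic pseudo-Anosov maps be connected by a continuous family consisting only of measurable pseudo-Anosov maps?

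Our main result is that they can, on every closed oriented surface. All homeomorphisms in this paper preserve orientation.

\begin{unnumthm}
Let $\phi_0$ and $\phi_1$ be pseudo-Anosov maps of a closed connected oriented surface~$\Sigma$, relative to arbitrary finite invariant sets. Suppose that they are isotopic as homeomorphisms of~$\Sigma$. Then there is a continuous family $F_t\colon\Sigma\to\Sigma$, $t\in[0,1]$, with $F_0=\phi_0$ and $F_1=\phi_1$, such that
\begin{itemize}
\item every $F_t$ is a measurable pseudo-Anosov map;
\item its dilatation $\lambda_t$ depends continuously on~$t$;
\item $F_t$ has topological entropy $\log\lambda_t$, and its ambient measure is a measure of maximal entropy; and
\item $F_t$ is topologically mixing, and is conjugate to an area-preserving piecewise linear homeomorphism.
\end{itemize}
\end{unnumthm}

In particular, all pseudo-Anosov maps of the sphere lie in a single path component of the space of measurable pseudo-Anosov maps. The construction has two further consequences. If $\phi$ is pseudo-Anosov, then every real number greater than its dilatation is the dilatation of a measurable pseudo-Anosov map isotopic to~$\phi$ (Theorem~\ref{thm:values}). Moreover, a homeomorphism of~$\Sigma$ is a uniform limit of measurable pseudo-Anosov maps if and only if it is chain recurrent (Theorem~\ref{thm:closure}).

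\subsection*{Piecewise linear models}

The family of~\cite{BCH} is obtained by collapsing parts of an inverse limit, and depends on a detailed analysis of unimodal combinatorics. We take no quotients. Instead we show that an area-preserving piecewise linear (PL) homeomorphism which is \emph{hyperbolic}, in the sense of having invariant expanding cones, is itself measurable pseudo-Anosov (Theorem~\ref{thm:mpa}). No transitivity is assumed, and no condition is placed on the lines along which the derivative jumps. Both can be dispensed with because of one observation: such a map stretches every rectifiable set exponentially in one direction of time, whereas the obstructions to mixing and to tameness have uniformly bounded length.

The problem is then to deform one pseudo-Anosov map to another without losing hyperbolicity, although folds must be created and destroyed on the way. The derivative of a PL map can jump over a tangency, so a fold can be introduced by growing a fixed PL map from a point. We grow strong shears, called \emph{mixers}, in this way. Two mixers in general position make any given area-preserving PL map hyperbolic, and a third can be used to exchange them for others when general position is about to fail.

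\subsection*{Connections with earlier work}

The generalized pseudo-Anosov maps of~\cite{gpa} and the limit constructed in~\cite{origami} were the precursors of~\cite{BCH}, and the dynamics of general measurable pseudo-Anosov maps is studied in~\cite{BCH2}. Garc\'ia-Sassi and Tal~\cite{GT} have recently attached a mixing conservative factor to each homeomorphism in a relative pseudo-Anosov class. That construction concerns one map at a time and its topological dynamics.

Buzzi~\cite{Bu} proved that piecewise affine surface homeomorphisms of positive entropy have finitely many ergodic measures of maximal entropy, and that their entropy is lower semicontinuous. Upper semicontinuity fails in the Lozi family~\cite{Yi}, which is why continuity of the dilatation needs an argument. Demers~\cite{De} studied the measure of maximal entropy of piecewise hyperbolic maps which are assumed to be mixing and to have singular curves transverse to the cones.

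We borrow several ideas. Our counting estimates are modeled on those of Baladi and Demers~\cite{BD} and on the decompositions of Climenhaga and Thompson~\cite{CT}. The ambient measure is a restricted product of Hausdorff measures on one-sided shifts, a construction due to Climenhaga and Day~\cite{CD} with antecedents in~\cite{Ha}. The proof of mixing starts with the Hopf argument on a fine grid, as in the theory of local ergodicity~\cite{LW}. Hyperbolicity of composed shears goes back to linked twist maps~\cite{Wo}, and our cones are multicones in the sense of~\cite{ABY}. Lemma~\ref{lem:moser} is a parametrized two-dimensional form of a theorem of Henriques and Pak~\cite{HP}.

\subsection*{Open questions}

The question in~\cite{BCH} describes the desired family as generic, without giving the word a technical meaning, and we make no claim of genericity. It is also asked there whether measurable pseudo-Anosov maps form a completion of the generalized pseudo-Anosov maps. We do not settle this. Theorem~\ref{thm:closure} shows that they are not a closed set in the uniform topology, so a positive answer would require a finer one. It would be interesting to know whether each $F_t$ is a limit of pseudo-Anosov maps whose dilatations converge to~$\lambda_t$.

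\subsection*{Structure of the paper}

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:background} the classical results which we use. Section~\ref{sec:segments} describes how a hyperbolic PL map moves segments and continua. This leads in Section~\ref{sec:growth} to sharp counting estimates and a criterion for continuity of the dilatation, and in Section~\ref{sec:turb} to the invariant turbulations. The paths are constructed in Section~\ref{sec:paths}, and the two further consequences are proved in Section~\ref{sec:prevalence}.

\section{Measurable pseudo-Anosov maps and hyperbolic PL maps}\label{sec:defs}

Throughout, $\Sigma$ is a closed connected oriented surface.

\subsection{Measurable pseudo-Anosov maps}

We recall the definitions of~\cite{BCH}. A Borel measure is \emph{OU} if it has no atoms and is positive on non-empty open sets. Let $\mu$ be an OU probability measure on~$\Sigma$, called the \emph{ambient measure}.

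\begin{defns}[Turbulation, tame, transverse]
A \emph{measured turbulation} is a family of disjoint \emph{streamlines} whose union is a Borel set of full $\mu$-measure. Each streamline is a continuous injective image of~$\R$, and carries an OU \emph{stream measure} which is finite on compact arcs. Arcs in streamlines are called \emph{stream arcs}.

The turbulation is \emph{tame} if, for each $\delta>0$, the stream arcs whose endpoints are at least~$\delta$ apart have measures bounded away from zero. Two turbulations, called stable and unstable, are \emph{transverse} if their streamlines cross topologically transversely at $\mu$-almost every point.
\end{defns}

\begin{defns}[Tartan, compatible, full]
A \emph{tartan} $R$ is a pair of Borel sets $R^s$ and $R^u$, contained in one open disk, which are disjoint unions of stable and of unstable stream arcs of uniformly bounded measure. These arcs are its \emph{fibers}. Each stable fiber must meet each unstable fiber exactly once, transversely or at an endpoint. It must also be possible to orient the fibers so that all those of one kind cross those of the other kind in the same order. We write $R^\pitchfork=R^s\cap R^u$.

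The tartan is \emph{compatible} if, for all stable and unstable fibers $\mathfrak s$ and~$\mathfrak u$, the natural bijection $(\mathfrak s\cap R^u)\times(\mathfrak u\cap R^s)\to R^\pitchfork$ is bi-measurable and carries the product of the stream measures to~$\mu|_{R^\pitchfork}$.

The pair of turbulations is \emph{full} if countably many sets $R^\pitchfork$, with $R$ compatible, cover $\mu$-almost all of~$\Sigma$, and every non-empty open set contains a compatible tartan with $\mu(R^\pitchfork)>0$.
\end{defns}

\begin{defn}[Measurable pseudo-Anosov map]
A homeomorphism~$f$ is \emph{measurable pseudo-Anosov}, with \emph{dilatation} $\lambda>1$, if it preserves an ambient measure~$\mu$ and a transverse, tame, full pair of measured turbulations with dense streamlines, and the stream measures satisfy
\[
\nu^u(f(E))=\lambda\,\nu^u(E),\qquad \nu^s(f(E))=\lambda^{-1}\nu^s(E).
\]
\end{defn}

The property is invariant under topological conjugacy.

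\subsection{Hyperbolic PL maps}

A \emph{flat structure} on~$\Sigma$ is a Euclidean cone metric of area~$1$ given, away from finitely many cone points, by charts with transitions $z\mapsto\pm z+\text{const}$. We write $m$ for area and $\PP$ for the circle of directions. Derivatives are matrices defined up to a sign, which we ignore. Triangulations are simplicial, have straight edges, and include the cone points among their vertices. A pseudo-Anosov map with dilatation~$\lambda$ has a flat structure in which it is affine with derivative $\diag(\lambda,\lambda^{-1})$; see~\cite{FLP}.

\begin{defn}[Cells, $\cD(f)$]
Fix a flat structure and a triangulation~$\cK$. A homeomorphism~$f$ is \emph{PL} if $\Sigma$ is covered by a finite set~$\cP$ of closed convex polygons with disjoint interiors, called \emph{cells}, each of which lies in a triangle of~$\cK$ and is mapped affinely into a triangle of~$\cK$. The finite set of derivatives of~$f$ on its cells is denoted $\cD(f)$.
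\end{defn}

\begin{defn}[Hyperbolic PL map]\label{defn:hyp}
An area-preserving PL homeomorphism~$f$ is \emph{hyperbolic} if there are disjoint non-empty closed sets $C^u,C^s\subset\PP$, called \emph{cones}, and constants $c>0$ and $\Lambda>1$, such that every product~$A$ of $n$ elements of $\cD(f)$ satisfies
\[
A(C^u)\subset C^u,\qquad A^{-1}(C^s)\subset C^s,\qquad |Av|\ge c\Lambda^n|v|\ \text{ for } v\in C^u.
\]
The cones need not be connected.
\end{defn}

Pseudo-Anosov maps are hyperbolic. Sections~\ref{sec:segments}--\ref{sec:turb} prove the following result.

\begin{thm}\label{thm:mpa}
A hyperbolic PL map is mixing with respect to area, and is measurable pseudo-Anosov. The logarithm of its dilatation is its topological entropy, and its ambient measure is a measure of maximal entropy.
\end{thm}

The ambient measure need not be the area.

\section{Background}\label{sec:background}

We use the following classical facts. Here $\cH^1$ denotes one-dimensional Hausdorff measure, and rectifiable means countably $1$-rectifiable.

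\begin{enumerate}[(B1)]
\item Let $\cP$ be a finite generator for a probability-preserving automorphism~$f$. The Pinsker $\sigma$-algebra is invariant, and is contained modulo null sets in both $\bigvee_{n\ge0}f^{-n}\cP$ and $\bigvee_{n\ge1}f^n\cP$. If it is trivial, then $f$ is mixing~\cite{RS}.

\item Suppose that the indicator function of a set~$E$ has bounded variation. Then the \emph{essential boundary} $\partial^eE$, where $E$ has neither density~$0$ nor density~$1$, is rectifiable, and $\cH^1(\partial^eE)$ is the total variation~\cite[\S3.5]{AFP}. A continuum with finite $\cH^1$-measure is rectifiable~\cite[Chapter~3]{Fa}.

\item A homeomorphism between triangulated closed surfaces is isotopic to, and uniformly approximable by, PL homeomorphisms~\cite{Ep,Mo}. A PL homeomorphism isotopic to the identity is a composition of PL homeomorphisms supported in PL disks~\cite{Ep,HZ}.

\item In a rectangle, a continuum joining the vertical sides meets every continuum joining the horizontal sides. A compact subset either contains a continuum joining the vertical sides, or misses some arc joining the horizontal sides.
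\end{enumerate}

\section{Stable and unstable segments}\label{sec:segments}

In this section and the next two, $f$ is a hyperbolic PL map. The letters $c$ and~$C$ denote positive constants whose values may change, and $x\asymp y$ means $cy\le x\le Cy$. A \emph{segment} is a non-degenerate closed straight segment in a triangle of~$\cK$. It is \emph{stable} or \emph{unstable} if its direction belongs to $C^s$ or to~$C^u$.

\subsection{Words and itineraries}

\begin{defns}[Word, $Z_w$, $Z'_w$, weight, $\lambda$]
A \emph{word} of length $|w|=n$ is a sequence $w=P_0\dots P_{n-1}$ of cells for which $Z_w=\bigcap_{j<n}f^{-j}(P_j)$ has non-empty interior. Then $Z_w$ and $Z'_w=f^n(Z_w)$ are convex polygons, and $f^n$ is affine on~$Z_w$, with derivative~$A_w$ say. For the empty word we put $Z_w=Z'_w=\Sigma$. The \emph{weight} of~$w$ is $\wt(w)=m(Z_w)\|A_w\|$.

Let $\cL_n$ be the set of words of length~$n$, and put
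\[
\lambda=\lambda(f)=\lim|\cL_n|^{1/n},\qquad I_n=\sum_{w\in\cL_n}\wt(w)=\int\|Df^n\|\,dm.
\]
By submultiplicativity, $|\cL_n|\ge\lambda^n$.
\end{defns}

Given $w\in\cL_n$, write $A=A_w$ and choose unit vectors $e^u\in C^u$ and $e^s\in A^{-1}(C^s)$. The angle between $e^u$ and~$e^s$ is bounded below, as is the angle between their images. Since $\det A=1$, this gives
\[
|Ae^u|\asymp|Ae^s|^{-1}\asymp\|A\|\ge c\Lambda^n.
\]
It follows that $f^{-1}$ is also hyperbolic, with cells $f(P)$ and with the cones interchanged. We use this symmetry freely.

\begin{defn}[Normal coordinates]
\emph{Normal coordinates} $(a,b)$ for~$w$ are defined by $x=x_0+a\,e^u/|Ae^u|+b\,e^s$, where $x_0\in Z_w$.
\end{defn}

If the coordinates of two points of $Z_w$ differ by $(a,b)$, then the Euclidean distances between the points and between their $f^n$-images are comparable to
\begin{equation}\label{eq:normal}
|a|/\|A_w\|+|b|\qquad\text{and}\qquad|a|+|b|/\|A_w\|
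\end{equation}
respectively. So in normal coordinates $Z_w$ has bounded diameter, and area comparable to $\wt(w)$. In particular
\begin{equation}\label{eq:In}
c\Lambda^n\le I_n\le C|\cL_n|,\qquad\text{and hence}\qquad\lambda\ge\Lambda.
\end{equation}

\begin{notn}[$\Omega$, $U(\alpha)$, $V(\beta)$, $\pi$]
Let $\Omega\subset\cP^\Z$ be the subshift whose finite blocks are the words, with shift map~$\sigma$. We write its elements as $(\alpha,\beta)$, where $\alpha=\dots P_{-2}P_{-1}$ is a \emph{past} and $\beta=P_0P_1\dots$ is a \emph{future}. Thus $\Omega\subset\Omega^-\times\Omega^+$, where $\Omega^-$ and $\Omega^+$ are the spaces of pasts and futures. Put
\[
U(\alpha)=\bigcap_{n\ge1}f^n(P_{-n}),\qquad V(\beta)=\bigcap_{n\ge0}f^{-n}(P_n).
\]
By~\eqref{eq:normal}, $U(\alpha)$ is a point or an unstable segment, and $V(\beta)$ is a point or a stable segment. If $(\alpha,\beta)\in\Omega$, then they meet in a single point $\pi(\alpha,\beta)$. The map $\pi\colon\Omega\to\Sigma$ is a continuous surjection with $\pi\sigma=f\pi$, and the elements of $\pi^{-1}(x)$ are the \emph{itineraries} of~$x$. When $x$ has only one, we write $U(x)$ and $V(x)$ for the corresponding sets.
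\end{notn}

\begin{defn}[Free]
A future $\beta$ is \emph{free} if $V(\beta)$ is a segment and $f^n(V(\beta))\not\subset\partial P_n$ for all $n\ge0$. Free pasts are defined symmetrically. We write $V^\circ(\beta)$ and $U^\circ(\alpha)$ for the segments without their endpoints.
\end{defn}

If $\beta$ is free and $x\in V^\circ(\beta)$, then by convexity $f^n(x)$ is interior to~$P_n$ for all $n\ge0$. So every itinerary of~$x$ has future~$\beta$. In particular, the open segments of distinct free futures are disjoint. If $\alpha$ is also free and $x\in U^\circ(\alpha)\cap V^\circ(\beta)$, then $(\alpha,\beta)$ belongs to~$\Omega$ and is the only itinerary of~$x$.

\begin{defn}[Complexity]
We say that $f$ has \emph{complexity $(\rho,n_0,\delta_0)$}, where $\rho>1$, if every set of diameter at most~$\delta_0$ meets at most $\rho^{n_0}$ of the sets $Z_w$ with $|w|=n_0$.
\end{defn}

\begin{lem}\label{lem:mult}
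Each point lies in at most $Cn$ of the sets $Z_w$ with $|w|=n$. Hence for every $\rho>1$ there are $n_0$ and $\delta_0$ such that $f$ has complexity $(\rho,n_0,\delta_0)$.
\end{lem}

\begin{proof}
Each $f^j$ takes short rays from~$x$ to short rays from $f^j(x)$. Pulling back the cell edges at $f^j(x)$ for $j<n$ gives at most $Cn$ rays at~$x$, and a small sector between consecutive rays lies in a single~$Z_w$. The second statement follows by compactness.
\end{proof}

\begin{lem}[Stretching]\label{lem:stretch}
If $E$ is a rectifiable Borel set, then
\[
\cH^1(f^n(E))+\cH^1(f^{-n}(E))\ge c\Lambda^n\,\cH^1(E).
\]
\end{lem}

\begin{proof}
Cut $E$ into pieces on which $f^n$ and $f^{-n}$ are both affine, with derivatives $A$ and $A'$ say. Choose unit vectors $e^s\in A^{-1}(C^s)$ and $e^u\in(A')^{-1}(C^u)$, and let $v=ae^u+be^s$. Since $Ae^u\in C^u$ and $Ae^s\in C^s$, we have $|Av|\ge c\Lambda^n|a|$. Likewise $|A'v|\ge c\Lambda^n|b|$. Now integrate over~$E$, taking $v$ to be its unit tangent.
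\end{proof}

\subsection{Mixing of area}

Let $G_r$ be the set of points~$x$ whose orbits avoid the cell boundaries, which are at distance at least~$r$ from these boundaries, and for which $U(x)$ and $V(x)$ extend a distance at least~$r$ on both sides of~$x$. The past and future of such a point are free.

A segment in the direction~$e^s$ is contracted at rate $\Lambda^{-j}$ for as long as it follows the word which defines~$e^s$. So $x\in G_r$ provided that, for every $n\in\Z$, the point $f^n(x)$ is at distance at least $Cr\Lambda^{-|n|}$ from the cell boundaries. Since $f$ preserves area,
\begin{equation}\label{eq:Gr}
m(\Sigma\setminus G_r)\le Cr.
\end{equation}

Fix a constant~$L$ which is sufficiently large, depending only on the angle between the cones.

\begin{defn}[Good balls]
For each small $\eps>0$, cover $\Sigma$ by the balls~$B$ of radius~$\eps$ about the points of a maximal $\eps$-separated set. The concentric balls $20B$ have bounded overlap. We call $B$ \emph{good} if $m(20B\setminus G_{L\eps})<\eps^2$, and \emph{bad} otherwise.
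\end{defn}

If $B$ is good, then $(L-1)B$ lies in one cell, and every ball of radius~$\eps$ in $20B$ meets $G_{L\eps}$ in a set of positive area. The open segments $V^\circ(y)$, for $y\in20B\cap G_{L\eps}$, are pairwise disjoint or equal. They are therefore parallel to within an angle $C/L$, and the same holds for the $U^\circ(y)$.

\begin{lem}\label{lem:balls}\mbox{}
\begin{enumerate}[(a)]
\item At most $C/\eps$ of the balls are bad. Hence there is a constant $C_1$ such that every set with $\cH^1$-measure greater than~$C_1$ meets a good ball for all sufficiently small~$\eps$.
\item Let $B$ be good, and let $E,E'\subset20B\cap G_{L\eps}$ have positive area. Then $\bigcup_{y\in E}V^\circ(y)$ and $\bigcup_{z\in E'}U^\circ(z)$ intersect in a set of positive area.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) follows from~\eqref{eq:Gr} and bounded overlap.

For~(b), use affine coordinates $(x_1,x_2)$ centered on~$B$, with axes parallel to one unstable and one stable segment. The stable segments contain graphs $x_1=a+\xi(a)x_2$ over $|x_2|\le cL\eps$, where $|\xi|\le C/L$. Disjointness forces $\xi$ to be $(cL\eps)^{-1}$-Lipschitz. The unstable segments similarly contain graphs $x_2=b+\zeta(b)x_1$.

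Extend $\xi$ and~$\zeta$ to~$\R$ with the same bounds. Since $L$ is large, $(a,b)$ are bi-Lipschitz coordinates on a region $|x_1|,|x_2|\le C\eps$ which contains $20B$ and all the crossing points. The sets of values of $a$ and of~$b$ which occur have positive length, and the intersection contains their product.
\end{proof}

\begin{lem}\label{lem:mixing}
The map $f$ is mixing with respect to area.
\end{lem}

\begin{proof}
The cells form a generator. Let $E$ belong to the Pinsker $\sigma$-algebra. By~(B1), $E$ agrees almost everywhere with a set determined by the future, and also with a set determined by the past. Lemma~\ref{lem:balls}(b) then shows that, for each good ball~$B$, the function $1_E$ is almost everywhere equal to a constant $c_B$ on $20B\cap G_{L\eps}$. If $B$ and $B'$ are good and $2B$ meets $2B'$, then $c_B=c_{B'}$. Put $c_B=0$ for bad balls.

Let $(\varphi_B)$ be a partition of unity subordinate to the balls~$2B$, with $|\nabla\varphi_B|\le C/\eps$, and put $u_\eps=\sum c_B\varphi_B$. Outside the doubled bad balls, $\nabla u_\eps=0$, and $u_\eps=1_E$ almost everywhere on $G_{L\eps}$. The doubled bad balls have total area at most~$C\eps$. Hence $\int|\nabla u_\eps|\,dm\le C$, and $u_\eps\to1_E$ in~$L^1$.

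By~(B2), $\partial^eE$ is rectifiable and $\cH^1(\partial^eE)\le C$, where $C$ does not depend on~$E$. The same bound therefore holds for every $f^n(E)$. Since $f$ is bi-Lipschitz, $\partial^e(f^n(E))=f^n(\partial^eE)$, and Lemma~\ref{lem:stretch} gives $\cH^1(\partial^eE)=0$. So $1_E$ has zero variation, and is constant almost everywhere. The result follows from~(B1).
\end{proof}

\subsection{Crossings}

\begin{defns}[Follows, crosses]
A continuum \emph{$\eta$-follows} a segment if it lies in the $\eta$-neighborhood of the segment and comes within~$\eta$ of both endpoints.

Let $R\subset Z_w$ be a rectangle with sides parallel to the axes of normal coordinates. A set \emph{crosses $R$ horizontally} if it contains a continuum in~$R$ joining the vertical sides, and \emph{vertically} if it contains one joining the horizontal sides.
\end{defns}

Suppose that $|w|=n$ and that the sides of~$R$ are at least~$\delta$ in normal coordinates. By~\eqref{eq:normal}, a continuum in~$R$ joining the horizontal sides $C\Lambda^{-n}$-follows a stable segment of length at least~$\delta$. The $f^n$-image of a continuum joining the vertical sides $C\Lambda^{-n}$-follows an unstable segment of length at least~$\delta$.

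Such rectangles arise as follows. Let $y\in G_r$ with $f^n(y)\in G_{r'}$, and let $w$ be the word of length~$n$ which $y$ follows. Take normal coordinates centered at~$y$, with axes along $U(y)$ and $V(y)$. The convex set $Z_w$ contains $V(y)$ and $f^{-n}(U(f^ny))$, and so contains
\[
R(y,n)=\{|a|\le r'/2,\ |b|\le r/2\}.
\]

\begin{lem}[Crossing]\label{lem:cross}
For each $\delta>0$ there are $\eta>0$ and $N$ with the following property. If the continua $K$ and $K'$ respectively $\eta$-follow an unstable and a stable segment of length at least~$\delta$, then $f^n(K)\cap K'\ne\emptyset$ for all $n\ge N$.
\end{lem}

\begin{proof}
The segments in question form compact families, so it is enough to find $\eta$ and $N$ for a given unstable segment~$W$ and a given stable segment~$V$.

For large~$j$, the polygonal arc $f^j(W)$ consists of unstable segments of total length greater than~$2C_1$. Apply Lemma~\ref{lem:balls}(a) to the part of it which is a small fixed distance from its corners and ends. For small~$\eps$, this gives a good ball~$B$ and an unstable segment $W_1\subset f^j(W)$ of length $L\eps$ whose midpoint is in~$B$. If $\eta$ is small and $K$ $\eta$-follows~$W$, then $f^j(K)$ contains a continuum $K_1$ which $\eps$-follows~$W_1$. Symmetrically we find $j'$, $\eps'$, a good ball~$B'$, and a continuum $K_1'\subset f^{-j'}(K')$ which $\eps'$-follows a stable segment of length $L\eps'$ with midpoint in~$B'$.

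By Lemma~\ref{lem:mixing}, for every large~$n$ there is some $y\in B\cap G_{L\eps}$ with $f^n(y)\in B'\cap G_{L\eps'}$. The lines through the vertical sides of $R(y,n)$ bound a strip of width at most $C\Lambda^{-n}$ about $V(y)$. The continuum $K_1$ passes from one side of this strip to the other, and meets it only within $C\eps$ of~$y$. Since $L$ is large, $K_1$ crosses $R(y,n)$ horizontally. In the same way $f^{-n}(K_1')$ crosses it vertically. By~(B4), $f^{j+n+j'}(K)$ meets~$K'$.
\end{proof}

The next lemma will give tameness. It is needed because a stream arc of large diameter may consist entirely of very short segments.

\begin{lem}[Dichotomy]\label{lem:dich}
For each $\delta>0$ there is some~$N$ such that every continuum~$K$ of diameter at least~$\delta$ satisfies one of the following:
\begin{enumerate}[(a)]
\item for all $n\ge N$, $f^n(K)$ meets every stable segment of length at least~$\delta$; or
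\item for all $n\ge N$, $f^{-n}(K)$ meets every unstable segment of length at least~$\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness in the Hausdorff metric, it is enough to find an~$N$ which works for all $K$ near a given non-degenerate continuum~$K_0$. By~(B2) and Lemma~\ref{lem:stretch}, some iterate of~$K_0$ has $\cH^1$-measure greater than~$C_1$, and we replace $K_0$ by this iterate. For small~$\eps$ there is then a good ball~$B$ such that every continuum $K$ near~$K_0$ meets $2B$ and leaves~$LB$.

The stable segments through $20B\cap G_{L\eps}$ are nearly parallel. Choose $y_1,y_2\in G_{L\eps}$ within~$\eps$ of the two points at distance $10\eps$ from the center of~$B$ in the normal direction. Choose $z_1,z_2$ in the same way for the unstable segments. Then $V(y_1)$, $V(y_2)$, $U(z_1)$ and $U(z_2)$ enclose a quadrilateral of diameter at most $C\eps$ which contains~$3B$. We may assume that all four points return to $G_{L\eps}$ infinitely often in both directions of time.

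For large return times $n_i$ and $n_i'$, consider the parallelograms
\[
R(y_i,n_i)\qquad\text{and}\qquad f^{n_i'}\big(R(f^{-n'_i}z_i,n'_i)\big),\qquad i=1,2.
\]
They are as thin as we wish, lie in~$LB$, and extend well beyond the four sides of the quadrilateral. Some continuum in~$K$ must join the long sides of one of them, within it. Otherwise~(B4) would give an arc running the length of each and missing~$K$. These four arcs would contain a loop in $LB$ winding once around $2B$, which is impossible.

If the parallelogram is $R(y_i,n_i)$, then $f^{n_i}(K)$ contains a continuum which $C\Lambda^{-n_i}$-follows an unstable segment of length~$L\eps$. Provided $n_i$ was chosen large enough, Lemma~\ref{lem:cross} at the scale $\min(\delta,L\eps)$ gives~(a). The other two parallelograms give~(b).
\end{proof}

\section{Growth of words and continuity of the dilatation}\label{sec:growth}

We first show that most words have a core of definite weight, and then that such cores can be concatenated freely.

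\begin{lem}\label{lem:decomp}
Suppose that $f$ has complexity $(\rho,n_0,\delta_0)$. There are constants $\theta>0$ and $C$ such that the sets $\cG_n=\{w\in\cL_n:\wt(w)\ge\theta\}$ satisfy
\begin{equation}\label{eq:decomp}
|\cL_n|\le C\sum_{l=0}^n(l+1)\rho^l\,\big(1+|\cG_{n-l}|\big).
\end{equation}
The constants depend only on the flat structure, $\cK$, the data of Definition~\ref{defn:hyp}, the complexity, and bounds for the number of cells and for~$\|Df\|$.
\end{lem}

\begin{proof}
Choose a small $\delta\le\delta_0$ such that a set of diameter at most~$\delta$ also meets at most $\rho^{n_0}$ of the sets $Z'_w$ with $|w|=n_0$. Call a set \emph{long} if its diameter exceeds~$\delta$. Let $n_1$ be a large integer, to be specified below.

Given $w\in\cL_n$, write $w[j,i)$ for the subword in positions $j,\dots,i-1$. Let $j\le n$ be least such that $Z_{w[j,n)}$ is long. Let $i$ be greatest with $j\le i\le\max(j,n-n_1)$ such that $Z'_{w[j,i)}$ is long. Both exist, because of the convention for the empty word. We call $u=w[j,i)$ the \emph{core} of~$w$.

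A word~$v$ for which $Z'_v$ is not long has at most $\rho^{n_0}$ extensions by $n_0$ symbols to the right. So, given $j$, $i$ and~$u$, there are at most $C\rho^{n-i}$ possibilities for $w[j,n)$. Similarly, given $w[j,n)$, there are at most $C\rho^j$ possibilities for~$w$. There are $l+1$ pairs $(j,i)$ with $j+n-i=l$, and boundedly many cores shorter than~$n_1$. It therefore remains to show that $\wt(u)\ge\theta$ when $|u|\ge n_1$.

In this case $i\le n-n_1$. Put $w'=w[j,n)$, and use the same vectors $e^u$ and $e^s$ for the normal coordinates of $u$ and of~$w'$. We work in the coordinates of~$u$. Since $Z'_u$ is long, \eqref{eq:normal} shows that $Z_u$ contains a chord $(a,b)$ with $|a|\ge c\delta$ and $|b|\le C$. Since $Z_{w'}\subset Z_u$ is long, it contains a chord $(a',b')$ with $|b'|\ge c\delta$. Moreover $|a'|\le C\Lambda^{-n_1}$, because $Z_{w'}$ is bounded in its own normal coordinates and $|A_{w'}e^u|\ge c\Lambda^{n_1}|A_ue^u|$.

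By convexity, the area of $Z_u$ in normal coordinates is at least $\frac12|ab'-a'b|$. This is at least $c\delta^2$ if $n_1$ is large enough.
\end{proof}

\begin{lem}\label{lem:good}
With $\cG_n$ as in Lemma~\ref{lem:decomp}, we have $|\cG_n|\le C\lambda^n$.
\end{lem}

\begin{proof}
Let $w\in\cG_n$. In normal coordinates, the convex set $Z_w$ has bounded diameter and area at least~$c\theta$. Its interior therefore contains a square $R_w$ with sides parallel to the axes, of a fixed side length $\delta_1>0$. Take $\eta$ and~$N$ from Lemma~\ref{lem:cross} for the scale~$\delta_1$.

Let $n$ be so large that $C\Lambda^{-n}<\eta$, and let $w,w'\in\cG_n$. If a continuum $K\subset R_w$ joins the vertical sides, then $f^{n+N}(K)$ meets every arc in $R_{w'}$ joining the horizontal sides. By~(B4), it crosses $R_{w'}$ horizontally.

By induction, for any $w_0,\dots,w_{p-1}\in\cG_n$ there is a point~$x$ with $f^{q(n+N)}(x)\in R_{w_q}$ for all $q<p$. An itinerary of~$x$ contains $w_q$ at position $q(n+N)$. Hence $|\cG_n|^p\le|\cL_{p(n+N)}|$, and letting $p\to\infty$ gives $|\cG_n|\le\lambda^{n+N}$.
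\end{proof}

By Lemma~\ref{lem:mult} and~\eqref{eq:In} we may take $\rho<\lambda$. Then~\eqref{eq:decomp}, Lemma~\ref{lem:good} and the inequality $|\cL_n|\ge\lambda^n$ give
\begin{equation}\label{eq:sharp}
|\cL_n|\le C\lambda^n\ \text{ for all }n,\qquad|\cG_n|\ge c\lambda^n\ \text{ for infinitely many }n.
\end{equation}
In particular $I_n\le C\lambda^n$ and $\limsup I_n^{1/n}=\lambda$, so $\lambda$ does not depend on the choice of cells.

\begin{thm}\label{thm:cont}
Let $f_j\to f$ uniformly, where all the maps are hyperbolic with the same flat structure, triangulation, cones and constants. Suppose that the $f_j$ have bounded derivatives, a bounded number of cells, and a common complexity $(\rho,n_0,\delta_0)$ with $\rho<\lambda(f)$. Then $\lambda(f_j)\to\lambda(f)$.
\end{thm}

\begin{proof}
Write $\lambda_j=\lambda(f_j)$ and $\lambda=\lambda(f)$. Lemma~\ref{lem:decomp} holds for the $f_j$ with uniform constants.

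So does Lemma~\ref{lem:good}, for large~$j$. Indeed, take $\eta$ and $N$ from Lemma~\ref{lem:cross} applied to~$f$. If $K$ $\eta/2$-follows a segment and $j$ is large, then $f^{-N}f_j^N(K)$ $\eta$-follows it. Thus the conclusion of Lemma~\ref{lem:cross} holds for $f_j$, with $\eta/2$ in place of~$\eta$ and with $n=N$. This is all that was used.

Next, $I_n(f_j)\to I_n(f)$ for each~$n$. To see this, pass to a subsequence along which the boundedly many convex sets $Z_w$ and the affine maps on them converge. Each limit set either has zero area, or has an interior on which the limit map is~$f^n$.

Now $\theta|\cG_n|\le I_n$, so~\eqref{eq:decomp} gives
\[
\limsup_j\lambda_j^n\le C\sum_{l\le n}(l+1)\rho^l\big(1+I_{n-l}(f)\big)\le Cn^2\lambda^n.
\]
On the other hand, \eqref{eq:In}, \eqref{eq:decomp} and Lemma~\ref{lem:good} give
\[
I_n(f)=\lim_jI_n(f_j)\le Cn^2\liminf_j\max(\rho,\lambda_j)^n.
\]
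Taking $n$th roots, we obtain $\limsup\lambda_j\le\lambda\le\liminf\max(\rho,\lambda_j)$. Since $\rho<\lambda$, the result follows.
\end{proof}

\section{The invariant turbulations}\label{sec:turb}

In this section we complete the proof of Theorem~\ref{thm:mpa}. We construct the ambient measure, then the streamlines and their measures, and finally the tartans.

\subsection{The ambient measure}

For $E\subset\Omega^+$ put
\[
\nu^+(E)=\lim_{N\to\infty}\inf\Big\{\sum_i\lambda^{-|w_i|}\;:\;E\subset\bigcup_i[w_i],\ |w_i|\ge N\Big\},
\]
where $[w]$ is the set of futures which begin with~$w$. This is a Hausdorff measure, so it is a measure on Borel sets. For a cell $P$ and $E\subset[P]$, we have $\nu^+(\sigma E)=\lambda\nu^+(E)$. By~\eqref{eq:sharp},
\begin{equation}\label{eq:cyl}
\nu^+([w])\le C\lambda^{-|w|},
\end{equation}
so $\nu^+$ is finite and has no atoms. Define $\nu^-$ on $\Omega^-$ symmetrically.

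\begin{lem}\label{lem:futures}\mbox{}
\begin{enumerate}[(a)]
\item For each $x\in\Sigma$, the set of futures $\beta$ with $x\in V(\beta)$ is $\nu^+$-null.
\item For $\nu^+$-almost every~$\beta$, either $V(\beta)$ is a point or $\beta$ is free.
\item The set $E^+$ of free futures for which $V(\beta)$ has length at least~$\delta_1$ has $\nu^+(E^+)>0$.
\end{enumerate}
The same statements hold for pasts, with a corresponding set~$E^-$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mult}, the set in~(a) has measure at most $Cn\lambda^{-n}$ for every~$n$.

Choose a countable set which is dense in every iterate of every cell edge. If $V(\beta)$ is a segment and $\beta$ is not free, then $V(\beta)$ meets this set. So (b) follows from~(a).

For~(c), take $n$ with $|\cG_n|\ge c\lambda^n$, choose one future in $[w]$ for each $w\in\cG_n$, and distribute unit mass equally among them. A cylinder $[u]$ with $|u|\le n$ receives mass at most $|\cL_{n-|u|}|/|\cG_n|\le C\lambda^{-|u|}$. A weak limit of these measures satisfies the same bound for all~$u$. It is supported on futures with $V(\beta)$ of length at least~$\delta_1$, because each $Z_w$ contains a vertical side of~$R_w$. This set of futures therefore has $\nu^+$-measure at least~$1/C$, and (c) follows from~(b).
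\end{proof}

Let $\hat\mu$ be the restriction of $\nu^-\times\nu^+$ to~$\Omega$, and put $\mu=\pi_*\hat\mu$. The shift moves one symbol from the future to the past, scaling the two factors by $\lambda$ and~$\lambda^{-1}$. So $\hat\mu$ is $\sigma$-invariant and $\mu$ is $f$-invariant.

By Lemma~\ref{lem:futures}(a) and Fubini's theorem, $\mu$ has no atoms, and $\pi(\alpha,\beta)$ is almost never an endpoint of $U(\alpha)$ or $V(\beta)$. This includes the case where one of them is a point. Together with Lemma~\ref{lem:futures}(b), this shows that
\begin{equation}\label{eq:typical}
\text{for $\hat\mu$-a.e. $(\alpha,\beta)$, both are free and }\pi(\alpha,\beta)\in U^\circ(\alpha)\cap V^\circ(\beta).
\end{equation}

For a free past~$\alpha$, define a finite non-atomic measure on $U^\circ(\alpha)$ by
\[
\nu_\alpha(E)=\nu^+\{\beta:(\alpha,\beta)\in\Omega,\ \pi(\alpha,\beta)\in E\}.
\]

\begin{lem}\label{lem:lower}
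Let $\alpha$ be free and $\gamma\subset U^\circ(\alpha)$ be a segment. If $n\ge0$ and $f^n(\gamma)$ meets $V^\circ(\beta)$ for every $\beta\in E^+$, then $\nu_\alpha(\gamma)\ge\lambda^{-n}\nu^+(E^+)$. In particular, $\nu_\alpha$ is positive on every segment in~$U^\circ(\alpha)$.
\end{lem}

\begin{proof}
Let $S$ be the set of futures which defines $\nu_\alpha(\gamma)$. Given $\beta\in E^+$, choose $x\in\gamma$ with $f^n(x)\in V^\circ(\beta)$. An itinerary of~$x$ has past~$\alpha$, and its future after time~$n$ is~$\beta$. Thus $E^+\subset\sigma^n(S)$, and $\nu^+(E^+)\le\lambda^n\nu^+(S)$. By Lemma~\ref{lem:cross}, applied to the middle halves of the $V(\beta)$, the hypothesis holds for all large~$n$.
\end{proof}

Let $O$ be a non-empty open set. It contains a stable segment, so by Lemma~\ref{lem:cross} there is some~$n$ such that $f^{-n}(O)$ meets $U^\circ(\alpha)$ for every $\alpha\in E^-$. Then $\nu_\alpha(f^{-n}(O))>0$ for these~$\alpha$, and integrating over~$E^-$ gives $\mu(O)>0$. Hence $\mu$ is OU. We multiply $\nu^+$ by a constant to make $\mu$ a probability measure.

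By~\eqref{eq:cyl}, $\hat\mu$ has entropy at least $\log\lambda$. By~\eqref{eq:typical}, $\pi$ is injective on a set of full measure, so the same is true of~$\mu$. Since $f$ is a factor of the shift, its topological entropy is at most $\log\lambda$. It is therefore equal to $\log\lambda$, and $\mu$ is a measure of maximal entropy.

\subsection{The streamlines}

We describe the unstable turbulation, the stable one being symmetrical. Let $\alpha$ be free, and let $\alpha'$ be obtained by deleting its last symbol. Then $\alpha'$ is free, $f^{-1}(U^\circ(\alpha))\subset U^\circ(\alpha')$, and
\begin{equation}\label{eq:scale}
\nu_\alpha(E)=\lambda\,\nu_{\alpha'}(f^{-1}(E))\qquad\text{for Borel }E\subset U^\circ(\alpha).
\end{equation}
The last statement holds because the itineraries of points of $f^{-1}(E)$ all have the deleted symbol in position~$0$.

\begin{defns}[$X^u$, $\ell(x)$, $\nu^u$]
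Let $X^u$ be the set of points~$x$ with the following two properties. For all large~$n$ there is a free past $\alpha_n$ with $f^{-n}(x)\in U^\circ(\alpha_n)$; and the distance along $U(\alpha_n)$ from $f^{-n}(x)$ to its nearer endpoint does not tend to zero. For $x\in X^u$ put
\[
\ell(x)=\bigcup_{n\text{ large}}f^n(U^\circ(\alpha_n)),
\]
and define $\nu^u$ on $\ell(x)$ to be $\lambda^nf^n_*\nu_{\alpha_n}$ on the $n$th set of the union.
\end{defns}

The past $\alpha_n$ is unique, and $\alpha_{n+1}$ is its truncation. So the union is increasing, and $\nu^u$ is well defined by~\eqref{eq:scale}.

\begin{lem}\label{lem:turb}
The sets $\ell(x)$, with the measures $\nu^u$, form a tame $f$-invariant measured turbulation with dense streamlines, and $\nu^u(f(E))=\lambda\nu^u(E)$.
\end{lem}

\begin{proof}
The set $X^u$ is Borel and invariant, and it has full measure by~\eqref{eq:typical} and Poincar\'e recurrence. Each $\ell(x)$ is an increasing union of open arcs, and so is a continuous injective image of~$\R$. If $y\in\ell(x)$, then for large~$n$ the points $f^{-n}(x)$ and $f^{-n}(y)$ are exponentially close on the same segment $U^\circ(\alpha_n)$. Hence $y\in X^u$ and $\ell(y)=\ell(x)$, so that the sets $\ell(x)$ partition~$X^u$.

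For some $\delta>0$ and infinitely many~$n$, each half of $\ell(x)$ contains the $f^n$-image of an unstable segment of length~$\delta$. By Lemma~\ref{lem:cross}, each half meets every stable segment, and so is dense.

The measure $\nu^u$ is non-atomic and finite on compact arcs, and it is positive on arcs by Lemma~\ref{lem:lower}. The scaling property is immediate from its definition.

For tameness, let $\delta\le\delta_1/2$, take $N$ from Lemma~\ref{lem:dich}, and let $\gamma$ be a compact stream arc of diameter at least~$\delta$. If a streamline $\ell(x)$ meets $U^\circ(\alpha)$ with $\alpha$ free, then some truncation of~$\alpha$ is one of the~$\alpha_n$. This allows only countably many~$\alpha$, whereas $E^-$ is uncountable. So alternative~(b) of Lemma~\ref{lem:dich} cannot hold for~$\gamma$.

Therefore $f^N(\gamma)$ meets $V^\circ(\beta)$ for every $\beta\in E^+$. Applying Lemma~\ref{lem:lower} to the segment $f^{-j}(\gamma)$, for large~$j$, gives $\nu^u(\gamma)\ge\lambda^{-N}\nu^+(E^+)$.
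\end{proof}

\subsection{The tartans}

\begin{lem}\label{lem:full}
The stable and unstable turbulations are transverse and full.
\end{lem}

\begin{proof}
Transversality follows from~\eqref{eq:typical}.

Let $D$ be a closed round disk in the interior of a triangle of~$\cK$. Let $D'$ be the concentric disk which is smaller by a fixed factor, chosen so that any stable and unstable chords of~$D$ which meet~$D'$ cross in the interior of~$D$. Let $S^-$ be the set of free pasts $\alpha$ such that $U^\circ(\alpha)$ lies in~$X^u$ and contains a chord of~$D$ meeting~$D'$. Let $R^u$ be the union of these chords, which is a Borel set. Define $S^+$ and $R^s$ symmetrically.

The chords of each family are disjoint stream arcs of bounded measure, and each crosses every chord of the other family once, transversely. Orient the unstable chords to cross one fixed stable chord in the same direction. The order in which they meet two stable chords then depends only on how the stable chords separate~$D$, and so is the same for all of them. The stable chords are oriented similarly. Thus $R=(R^s,R^u)$ is a tartan.

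Each crossing point has a unique itinerary, so $\pi^{-1}(R^\pitchfork)=S^-\times S^+$, and $\pi$ is a Borel isomorphism of this product onto~$R^\pitchfork$. Under it, $\mu$ corresponds to $\nu^-\times\nu^+$. The stream measure on the crossing points of any unstable fiber corresponds to $\nu^+|_{S^+}$, and that on any stable fiber to $\nu^-|_{S^-}$. So $R$ is compatible.

Take a countable family of disks~$D$ such that every point interior to a triangle lies in $D'$ for arbitrarily small members of the family. By~\eqref{eq:typical}, almost every point belongs to $R^\pitchfork$ for arbitrarily small~$D$. This gives the first condition of fullness, and also the second, since $\mu$ is positive on open sets.
\end{proof}

This completes the proof of Theorem~\ref{thm:mpa}.

\section{Paths of hyperbolic maps}\label{sec:paths}

We first join $\phi_0$ to a conjugate of~$\phi_1$ through area-preserving PL maps, with no attention to hyperbolicity. We then introduce mixers, show how to insert and remove them, and assemble the required path.

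\subsection{Paths of area-preserving maps}

\begin{defn}[PL path]
A continuous family $(g_t)$ of PL homeomorphisms, with $t$ in a compact interval, is a \emph{PL path} if the number of cells is bounded, and there are finitely many continuous families of invertible matrices $B_i(t)$ with $\cD(g_t)\subset\{B_i(t)\}$ for all~$t$.
\end{defn}

Compositions, inverses and concatenations of PL paths are PL paths. By an \emph{area form} we mean a measure whose density is a positive constant on each triangle of some triangulation.

\begin{lem}\label{lem:moser}
Let $Y$ be a compact connected triangulated surface. Let $(\tau_t)$ be a continuous family of area forms of equal total mass, with densities constant on its triangles. Then there is a PL path $(\kappa_t)$ of homeomorphisms of~$Y$, fixing $\partial Y$ pointwise, such that $\kappa_t^*\tau_t=\tau_0$, and $\kappa_t$ is the identity whenever $\tau_t=\tau_0$.
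\end{lem}

\begin{proof}
Suppose first that $Y$ consists of two triangles with a common edge $p_1p_2$ and opposite vertices $q_1,q_2$. Identify $Y$, affinely on each triangle, with a square having diagonals $p_1p_2$ and $q_1q_2$. The two values of the density of~$\tau_t$ define a density on the two halves of~$q_1q_2$. Take the increasing PL homeomorphism of $q_1q_2$ which carries the density for~$\tau_0$ to that for~$\tau_t$, and cone it from $p_1$ and from~$p_2$. The Jacobian of the resulting map~$\kappa_t$ is the derivative of the map of the diagonal, so $\kappa_t^*\tau_t=\tau_0$. It is given by finitely many affine formulas which depend continuously on~$t$.

In general, choose a spanning tree of the dual graph. The difference $\tau_t-\tau_0$ is uniquely a sum of transfers of mass across the edges of this tree, with amounts depending linearly on the difference. Use the first case to carry out a fraction $1/J$ of each transfer in turn, and repeat this $J$ times. If $J$ is large, all the intermediate densities are positive for every~$t$.
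\end{proof}

In particular, a PL disk with an area form is PL homeomorphic, preserving area, to a Euclidean triangle.

\begin{lem}\label{lem:connect}
An area-preserving PL homeomorphism~$g$ of~$\Sigma$ which is isotopic to the identity is joined to the identity by a PL path of area-preserving homeomorphisms.
\end{lem}

\begin{proof}
If $g$ is supported in a PL disk, identify the disk with a triangle, preserving area, and conjugate $g$ by homotheties which shrink the triangle to a point.

In general, use~(B3) to write $g=v_p\cdots v_1$, where each $v_i$ is supported in a PL disk but need not preserve area. Put $g_i=v_i\cdots v_1$ and $\tau_i=g_i^*m$, so that $\tau_0=\tau_p=m$. Let $D_i$ be the preimage under $g_{i-1}$ of the disk supporting~$v_i$. Then $\tau_{i-1}$ and $\tau_i$ agree outside~$D_i$. Choose one triangulation adapted to all the $\tau_i$ and~$D_i$, and define $\tau_t$ by linear interpolation.

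Lemma~\ref{lem:moser} in $D_i$ gives a PL path $(H_t)$, $i-1\le t\le i$, which starts at the identity, is supported in~$D_i$, and satisfies $H_t^*\tau_{i-1}=\tau_t$. Thus $(g_{i-1}H_t)^*m=\tau_t$. The map $g_i(g_{i-1}H_i)^{-1}$ preserves area and is supported in a disk. By the first paragraph, we can continue from $g_{i-1}H_i$ to~$g_i$ without changing the pullback of~$m$.

After reparametrizing, we have a PL path $(\tilde g_t)$ from the identity to~$g$ for which $\tau_t=\tilde g_t^*m$ is a loop of area forms on a fixed triangulation. Lemma~\ref{lem:moser} in~$\Sigma$ provides $(\kappa_t)$ such that $(\tilde g_t\kappa_t)$ is the required path.
\end{proof}

\subsection{Mixers}

For $k>0$, the homeomorphism
\[
T_k(x,y)=\big(x+k\min(y,1-y),\,y\big)
\]
of the cylinder $\R/\Z\times[0,1]$ preserves area and fixes the boundary. It descends to the disk obtained by the identification $(x,1)\sim(-x,1)$. Fix once and for all a PL homeomorphism of constant Jacobian from this disk to a model triangle.

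\begin{defns}[Mixer, $M^k$, $M^k_s$, $\Theta(M)$]
A \emph{mixer}~$M$ consists of a triangulation of a flat structure on~$\Sigma$, together with an affine identification of each triangle with the model. Each triangle is thereby parametrized by the cylinder. Let $M^k$ be the area-preserving PL homeomorphism which acts as $T_k$ in every triangle. Its derivatives have the form
\begin{equation}\label{eq:shear}
B\begin{pmatrix}1&\pm k\\0&1\end{pmatrix}(B')^{-1},
\end{equation}
where $B$ and $B'$ belong to the finite set of derivatives of the parametrizations. Let $\Theta(M)\subset\PP$ be the finite set of images of the horizontal direction under these derivatives.

Choose an interior point of each triangle, called its \emph{center}. For $s\in[0,1]$, shrink each triangle towards its center by the factor~$s$. Let $M^k_s$ act as $T_k$ in the shrunken triangles, and as the identity elsewhere. This is a PL path from the identity to~$M^k$, all of whose derivatives are the identity or of the form~\eqref{eq:shear}.
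\end{defns}

We may view a mixer in a second flat structure which has the same area and is PL equivalent to the first by the identity map. Its derivatives still have the form~\eqref{eq:shear}, with $B$ and $B'$ multiplied by derivatives of the change of structure, and $\Theta(M)$ changes accordingly. The next lemma holds in either structure.

\begin{lem}\label{lem:mixer}
Let $M$ be a mixer.
\begin{enumerate}[(a)]
\item Let $\cN$ be a closed neighborhood of $\Theta(M)$. There is some $c>0$ such that, for all large~$k$, every matrix~\eqref{eq:shear} and its inverse take directions outside~$\cN$ into~$\cN$, and expand vectors in those directions by at least~$ck$.
\item There is a constant~$Q$, independent of $k$, $s$ and the centers, with the following properties. At most $Q$ cells of $M^k_s$ lie outside the shrunken triangles. Given $k$ and $s_1>0$, every set of sufficiently small diameter meets at most $Q$ cells of $M^k_s$, for all $s\ge s_1$.
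\item The total number of cells of $M^k_s$ is at most a constant $Q_k$ independent of~$s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) is immediate from~\eqref{eq:shear}. Outside the shrunken triangle, each triangle consists of three trapezoids. Inside it, the cells correspond to the components of the sets $\Delta\cap T_k^{-1}(\Delta')$, where $\Delta$ and $\Delta'$ belong to a fixed triangulation of the cylinder. A point lies in at most one component for each pair $(\Delta,\Delta')$. So for fixed~$k$, a small enough set meets a number of cells which is bounded independently of~$k$. Subdividing to fit a fixed triangulation multiplies these numbers by a bounded factor. This gives (b) and~(c).
\end{proof}

\begin{lem}[General position]\label{lem:generic}
Fix a flat structure, a countable set $\mathcal E\subset\PP$, and a matrix $\Phi=\diag(\lambda_0,\lambda_0^{-1})$ with $\lambda_0>1$. There are mixers~$M$ with arbitrarily small triangles such that $\Theta=\Theta(M)$ is disjoint from~$\mathcal E$, and $\Phi^n(\Theta)\cap\Theta=\emptyset$ for all $n\ge1$.
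\end{lem}

\begin{proof}
Take a fine triangulation in which each triangle has at most one cone point. Displace the other vertices by small vectors $(x_i,y_i)$. Each direction in~$\Theta$ is spanned by a fixed non-zero combination of the vertices of one triangle, with coefficients summing to zero. It is therefore spanned by a vector $u=u_0+\sum a_i(x_i,y_i)$, where the real numbers $a_i$ are not all zero. So it belongs to~$\mathcal E$ only for a null set of displacements.

Let $u'$ be another such vector, possibly the same one, with coefficients~$b_i$. The quadratic part of $\det(\Phi^nu,u')$ is
\[
\sum_{i,j}\big(\lambda_0^na_ib_j-\lambda_0^{-n}a_jb_i\big)x_iy_j.
\]
If this vanished identically, then $a_ib_j=\lambda_0^{-2n}a_jb_i=\lambda_0^{-4n}a_ib_j$ for all $i$ and~$j$, which is impossible. So almost every displacement has the required properties.
\end{proof}

\subsection{Inserting and removing mixers}

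\begin{notn}[$\sim$]
We write $f\sim g$ if $f$ and $g$ are joined by a path of homeomorphisms, each conjugate to a hyperbolic PL map, along which the topological entropy is continuous. This relation is symmetric and transitive.
\end{notn}

\begin{lem}[The first mixer]\label{lem:first}
Let $\phi$ be pseudo-Anosov, with derivative $\Phi=\diag(\lambda_0,\lambda_0^{-1})$ in its flat structure. Let $M$ be a mixer for this structure such that $\Theta=\Theta(M)$ satisfies $\Phi^n(\Theta)\cap\Theta=\emptyset$ for all $n\ge1$. Then $\phi\sim\phi M^k$ for all large~$k$, and $\lambda(\phi M^k)\ge ck$.
\end{lem}

\begin{proof}
Choose the centers on distinct non-periodic orbits of~$\phi$, and put $f_s=\phi M^k_s$.

\emph{Hyperbolicity.} The set $\Theta$ contains neither the horizontal nor the vertical direction. It therefore has a closed neighborhood~$\cN$, containing neither, with $\Phi^n(\cN)\cap\cN=\emptyset$ for all $n\ge1$. Put
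\[
C^u=\overline{\bigcup_{n\ge1}\Phi^n(\cN)},\qquad C^s=\overline{\bigcup_{n\ge0}\Phi^{-n}(\cN)}.
\]
These sets are disjoint, and both $C^u$ and $\Phi^{-1}(C^s)$ miss~$\cN$. For large~$k$, Lemma~\ref{lem:mixer}(a) shows that they have the invariance required in Definition~\ref{defn:hyp} for every~$f_s$.

Since $\cN\cup C^u$ misses the vertical, $\Phi^n$ expands these directions by at least $c\lambda_0^n$. A product of $n$ derivatives of~$f_s$, of which $p$ involve a matrix~\eqref{eq:shear}, therefore expands $C^u$ by at least $c\lambda_0^n(ck)^p$. So for large~$k$ the $f_s$ are hyperbolic with common constants and $\Lambda=\lambda_0$. The shrunken triangles have total area~$s^2$, so Jensen's inequality and~\eqref{eq:In} give
\begin{equation}\label{eq:jensen}
\lambda(f_s)\ge\lambda_0\,(ck)^{s^2}.
\end{equation}

\emph{Continuity.} We verify the complexity hypothesis of Theorem~\ref{thm:cont} near each parameter~$s_0$. Given $n_0$, there is some $s_1(n_0)>0$, independent of~$k$, with the following property: if $s\le s_1(n_0)$, then at most one of the first $n_0$ iterates of a sufficiently small ball meets the shrunken triangles. This follows from the choice of centers.

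During the other steps, $f_s$ agrees with the affine map~$\phi$ and has a bounded number of cell edges. A run of such steps cuts a small ball along at most $Cn_0$ straight segments, and so into at most $Cn_0^2$ regions, where $C$ is independent of $k$ and~$s$. Enlarging $Q$ and $Q_k$ to allow for the cells of~$\phi$, we conclude that a small ball meets at most $(Cn_0^2)^2Q_k$ of the sets $Z_w$ with $|w|=n_0$. If $s$ is bounded away from~$0$, then $Q_k$ can be replaced by~$Q$.

Choose $n_0$ with $(Cn_0^2)^2Q<\lambda_0^{n_0}$, and put $s_1=s_1(n_0)$. Neither depends on~$k$, so we may take $k$ large enough that $(ck)^{s_1^2}>Q$. There are now three cases.
\begin{itemize}
\item If $0<s_0<s_1$, the maps with $s$ near~$s_0$ have a common complexity with $\rho<\lambda_0\le\lambda(f_{s_0})$.
\item If $s_0=0$, the same is true, using a larger~$n_0$ for which $(Cn_0^2)^2Q_k<\lambda_0^{n_0}$.
\item If $s_0\ge s_1$, we take $n_0=1$ and $\rho=Q$, which is less than $\lambda(f_{s_0})$ by~\eqref{eq:jensen}.
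\end{itemize}
Hence $\lambda(f_s)$ is continuous, and by Section~\ref{sec:turb} so is the entropy.
\end{proof}

\begin{defn}[Admissible chain]
Let $g$ be an area-preserving PL homeomorphism, and let $M_1,\dots,M_p$ be mixers, where $p\ge1$. Write $\Theta_i=\Theta(M_i)$. The \emph{chain} $gM_1\cdots M_p$ denotes the family of maps $g\circ M_1^k\circ\dots\circ M_p^k$. It is \emph{admissible}, in a given flat structure, if
\[
\Theta_i\cap\Theta_{i+1}=\emptyset\ \text{ for }i<p,\qquad B(\Theta_1)\cap\Theta_p=\emptyset\ \text{ for }B\in\cD(g).
\]
\end{defn}

\begin{lem}\label{lem:chain}
Fix a flat structure. The following hold for all large~$k$.
\begin{enumerate}[(a)]
\item Let $(g_t)$ be a PL path of area-preserving maps from $g_0$ to~$g_1$. Suppose that the conditions of admissibility hold for $M_1,\dots,M_p$ and all of the matrices $B=B_i(t)$. Then $g_0M_1\cdots M_p\sim g_1M_1\cdots M_p$.
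\item If two admissible chains differ by the deletion of one mixer, then they are related by~$\sim$.
\end{enumerate}
\end{lem}

\begin{proof}
In case~(a) we vary~$t$. In case~(b) we replace the mixer to be deleted by $M^k_s$ and vary~$s$. In both cases some mixer $M_*$ remains at full size. Permute the factors cyclically so that $M_*$ acts last. This replaces each map by a conjugate, and we denote the resulting PL path by~$(f_s)$ in both cases.

\emph{Hyperbolicity.} In a product of derivatives of~$f_s$, matrices~\eqref{eq:shear} of the mixers alternate with \emph{transitions}, each of which is the identity or a derivative of $g$ or~$g_t$. The shrinking mixer may be skipped. By admissibility of the chains involved, whenever a mixer $M_i$ is followed by a transition~$B$ and then by a mixer~$M_j$, we have $B(\Theta_i)\cap\Theta_j=\emptyset$. The transitions range over a compact set. So there are closed neighborhoods $\cN_i$ of the $\Theta_i$ with $B(\cN_i)\cap\cN_j=\emptyset$ in all these cases.

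Let $C^u=\cN_*$. Let $C^s$ be the union of the sets $B^{-1}(\cN_j)$, over all transitions~$B$ and mixers $M_j$ which can immediately follow~$M_*$. These are disjoint closed sets. Take $k$ large enough for Lemma~\ref{lem:mixer}(a) to apply to each~$\cN_i$.

A direction in $C^u$ reaches each successive mixer $M_j$ outside~$\cN_j$, and so leaves it inside~$\cN_j$, expanded by at least~$ck$. It therefore returns to~$C^u$. In the same way a direction in $C^s$, followed backwards, reaches each mixer $M_i$ outside~$\cN_i$ and leaves it inside~$\cN_i$. It therefore returns to~$C^s$. So the $f_s$ are hyperbolic with common cones and with $\Lambda\ge ck$.

\emph{Continuity.} By Lemma~\ref{lem:mixer}(b), there is a constant $Q'$, independent of~$k$, such that small sets meet at most $Q'$ cells of~$f_s$. This holds locally uniformly in the parameter, except near $s=0$ in case~(b). Take $k$ so large that $2Q'<ck$. Then Theorem~\ref{thm:cont} applies, with $n_0=1$, at all parameters other than this one.

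In the remaining case write $f_s=H_2M^k_sH_1$, where $H_1$ and $H_2$ do not depend on~$s$. The map $f_0=H_2H_1$ does not depend on the centers of the shrinking mixer. The fixed set of each of its iterates is a polyhedron, which contains no segment by Lemma~\ref{lem:stretch}. So $f_0$ has countably many periodic points. Having fixed~$k$, choose the centers so that no point of their preimage~$O$ under~$H_1$ is periodic for~$f_0$.

Given $n_0$, suppose that $s$ is small. Then at most $|O|$ of the first $n_0$ iterates of a sufficiently small set come near~$O$. At those times the set meets at most $Q'_k$ cells, where $Q'_k$ is independent of $s$ and~$n_0$. At the other times it meets at most $Q'$ cells. It therefore meets at most $(Q')^{n_0}(Q'_k)^{|O|}$ of the sets~$Z_w$, which is at most $(2Q')^{n_0}$ for large~$n_0$. Thus Theorem~\ref{thm:cont} applies with $\rho=2Q'$.
\end{proof}

\subsection{Proof of the main theorem}

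Let $q_0$ and $q_1$ be the flat structures of $\phi_0$ and~$\phi_1$. By~(B3) and Lemma~\ref{lem:moser}, there is an area-preserving PL homeomorphism $H\colon(\Sigma,q_0)\to(\Sigma,q_1)$ isotopic to the identity. Conjugating by the isotopy shows that $\phi_1\sim H^{-1}\phi_1H$. We may therefore assume that $q_0$ and $q_1$ have the same area and are PL equivalent by the identity map.

\begin{lem}[Exchanging mixers]\label{lem:exchange}
Let $g$ be an area-preserving PL homeomorphism. Consider two chains over~$g$, each having one or two mixers and each admissible in at least one of $q_0$ and~$q_1$. Then they are related by~$\sim$ for all large~$k$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the countable group generated by the derivatives of~$g$ in~$q_0$ and the derivatives of the change of structure. For any mixer~$M$, the set $\Gamma\cdot\Theta(M)$ is the same in both structures. Call two mixers \emph{independent} if these sets are disjoint. Then any condition of admissibility which involves two independent mixers holds in both structures.

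By Lemma~\ref{lem:generic}, there are mixers $M$ and $M'$ which are independent of each other and of all the mixers in the given chains. If one of the given chains is $gN_1N_2$, then Lemma~\ref{lem:chain}(b), applied in the structure in which it is admissible, gives
\[
gN_1N_2\sim gN_1MN_2\sim gMN_2\sim gMM'N_2\sim gMM'.
\]
If it is $gN$, then likewise $gN\sim gMN\sim gMM'N\sim gMM'$. So both chains are related to $gMM'$.
\end{proof}

By Lemma~\ref{lem:connect}, there is a PL path $(g_t)$ of area-preserving maps from $\phi_0$ to~$\phi_1$, with matrices $B_i(t)$ in~$q_0$. For each~$t$, Lemma~\ref{lem:generic} provides two mixers which satisfy the conditions of admissibility for all the $B_i(t)$. They continue to do so for nearby parameters. By compactness, there are $0=t_0<\dots<t_l=1$ and pairs of mixers $M_j,M'_j$ which satisfy these conditions throughout $[t_{j-1},t_j]$.

Use Lemma~\ref{lem:generic} to choose mixers $N_0$ for~$q_0$ and $N_1$ for~$q_1$ which satisfy the hypothesis of Lemma~\ref{lem:first} for $\phi_0$ and~$\phi_1$ respectively. The chain $\phi_iN_i$ is admissible in~$q_i$. For all large~$k$, Lemmas~\ref{lem:first}, \ref{lem:exchange} and~\ref{lem:chain}(a) now give
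\begin{multline*}
\phi_0\sim\phi_0N_0\sim g_{t_0}M_1M'_1\sim g_{t_1}M_1M'_1\sim g_{t_1}M_2M'_2\sim\cdots\\
\cdots\sim g_{t_l}M_lM'_l\sim\phi_1N_1\sim\phi_1.
\end{multline*}
There are finitely many steps, and none of the mixers depends on~$k$, so one value of~$k$ serves for all of them.

Thus $\phi_0$ and $\phi_1$ are joined by a path $(F_t)$ of conjugates of hyperbolic PL maps, along which the entropy is continuous. By Theorem~\ref{thm:mpa}, each $F_t$ is measurable pseudo-Anosov with dilatation the exponential of its entropy, and its ambient measure has maximal entropy. It is topologically mixing because it is mixing for a measure of full support. This completes the proof of the main theorem. \qed

\section{The prevalence of measurable pseudo-Anosov maps}\label{sec:prevalence}

\begin{thm}\label{thm:values}
Let $\phi$ be pseudo-Anosov with dilatation~$\lambda_0$. Every $\lambda\ge\lambda_0$ is the dilatation of a measurable pseudo-Anosov map isotopic to~$\phi$.
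\end{thm}

\begin{proof}
The paths of Lemma~\ref{lem:first} start at~$\phi$, have continuous dilatation, and end at maps of arbitrarily large dilatation.
\end{proof}

Recall that a homeomorphism is \emph{chain recurrent} if, for every $\eps>0$, every point lies on a periodic $\eps$-pseudo-orbit. The approximation in the next proof is in the spirit of Lax's theorem~\cite{Lax}.

\begin{thm}\label{thm:closure}
A homeomorphism of~$\Sigma$ is a uniform limit of measurable pseudo-Anosov maps if and only if it is chain recurrent.
\end{thm}

\begin{proof}
A measurable pseudo-Anosov map preserves a finite measure of full support, and so is chain recurrent. Chain recurrence passes to uniform limits.

Conversely, let $f$ be chain recurrent, and fix a flat structure and a fine triangulation. Since $\Sigma$ is connected, there are arbitrarily accurate periodic pseudo-orbits which visit every triangle. We may take their points to be distinct and interior to the triangles. A small perturbation of~$f$ turns such a pseudo-orbit into an orbit~\cite[Lemma~13]{NS}. By~(B3), there is therefore a PL homeomorphism~$g$ close to~$f$ for which the following graph is strongly connected: its vertices are the triangles, and there is an arrow $\Delta\to\Delta'$ whenever $\Delta\cap g^{-1}(\Delta')$ has interior.

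Summing directed cycles which together contain every arrow gives positive weights on the arrows, with inflow equal to outflow at each vertex. Let $\tau$ be an area form of total mass~$1$ for which the masses of the sets $\Delta\cap g^{-1}(\Delta')$ are proportional to these weights. Then $\tau$ and $g_*\tau$ give the same mass to each triangle. Applying Lemma~\ref{lem:moser} in each triangle, we find a PL homeomorphism~$\kappa$, preserving every triangle, such that $\kappa g$ preserves~$\tau$. This map is still close to~$f$.

By Lemma~\ref{lem:moser} again, $\kappa g$ is conjugate to an area-preserving PL map~$g'$. Lemma~\ref{lem:generic} gives an admissible chain $g'MM'$ whose mixers have arbitrarily small triangles. Its members are uniformly close to~$g'$ for every~$k$. For large~$k$ they are measurable pseudo-Anosov, by Lemma~\ref{lem:chain}(a) for the constant path and Theorem~\ref{thm:mpa}. Conjugating back gives the required approximation to~$f$.
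\end{proof}

\end{document}
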